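\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\sq}{\subseteq}
\DeclareMathOperator{\BS}{BS}
\newcommand{\Mustata}{Musta\c{t}\u{a}}

\begin{document}
\title{Bernstein-Sato roots for monomial ideals via $p$-adic points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Quinlan-Gallego proved that the Bernstein-Sato roots of a monomial ideal in large characteristic $p$ are the roots of its complex Bernstein-Sato polynomial. We give a short elementary proof. Both sets consist of the coordinate sums of the solutions to one system of equations, solved over $\Z_p$ in the first case and over $\C$ in the second. The argument also gives one containment for every prime, and equality whenever $p$ divides no nonzero minor of the matrix of exponents.
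\end{abstract}

\section{Introduction}

Consider a nonzero polynomial $f \in \C[x_1, \dots, x_n]$. Its Bernstein-Sato polynomial, which goes back to \cite{Ber} and \cite{SS}, is the monic generator of the ideal of all $b(s) \in \C[s]$ such that
$$b(s) f^s = P(s) \cdot f^{s+1}$$
for some differential operator $P(s)$ with coefficients in $\C[x_1, \dots, x_n, s]$. Budur, \Mustata\ and Saito \cite{BMSa} extended this invariant to all nonzero ideals, and showed that its roots detect the log-canonical threshold and certain other jumping numbers.

In characteristic $p>0$ the role of these roots is played by a set of $p$-adic integers, the Bernstein-Sato roots. They were introduced for principal ideals by Bitoun \cite{Bit}, building on work of \Mustata\ \cite{Mus}, and for arbitrary ideals by Quinlan-Gallego \cite{QGa}. For monomial ideals and $p$ large enough the two notions agree, by \cite[Thm.~3.1]{QGb}. The purpose of this note is to give a simpler proof of that theorem. We obtain it in the following more precise form.

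\begin{theorem*}[\ref{thm-main}]
Let $\fa \sq \Z[x_1, \dots, x_n]$ be generated by monomials whose exponent vectors are the columns of a matrix $A$. For every prime $p$, each Bernstein-Sato root of $\fa_p$ is a root of $b_{\fa_\C}(s)$. The converse holds if $p$ divides no nonzero minor of $A$. In particular, the two sets of roots are equal for all large $p$.
\end{theorem*}

The only earlier proof that we know of is the one in \cite{QGb}, which compares asymptotic formulas for the invariants $\nu^J_\fa(q)$ of a fixed ideal $J$. It quotes the two main theorems of \cite{BMSb}: these invariants are eventually linear in $q$ on congruence classes, and every root of $b_{\fa_\C}(s)$ occurs as a constant term. To produce a fixed $J$ from a Bernstein-Sato root it uses the rationality theorem of \cite{QGa}, a Skoda-type periodicity and degree bounds for Cartier operators. It then returns to characteristic zero through a congruence from \cite{MTW} and Dirichlet's theorem on primes.

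We need none of these results. Instead of fixing $J$, we follow the exponent $u$ of a product $f_1^{u_1} \cdots f_r^{u_r}$ of generators that realizes a $\nu$-invariant. The $p$-adic limits of such exponents turn out to be the solutions in $\Z_p^r$ of the equations that compute $b_{\fa_\C}(s)$ over $\C$ (Proposition \ref{prop-key}). These equations are products of linear polynomials, so comparing the two kinds of solutions is linear algebra. From Bernstein-Sato theory we take only the general descriptions of the two invariants recalled in Section \ref{scn-background}. The other tools are the Nullstellensatz, Cramer's rule and the compactness of $\Z_p^r$.

Several ideas come from earlier work. The equations, and the description of their complex solutions as a union of rational affine subspaces, are due to Budur, \Mustata\ and Saito \cite[\S4]{BMSa}, \cite[\S3]{BMSb}; we prove the part that we use. One half of Proposition \ref{prop-key} is a $p$-adic variant of their construction in the proof of \cite[Thm.~4.9]{BMSb}. The other half is modeled on \cite[Prop.~3.11]{MTW}, with the difference that our congruence holds modulo $p^e$ and not just modulo $p$, which is why a single prime suffices. In related work that we do not use, roots in characteristic zero are detected modulo powers of $p$ in \cite{BQ}, and functional equations with parameters in $\Z_p^r$ are developed in \cite{TXZ}.

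The proof is given in Section \ref{scn-main}. In Section \ref{scn-examples} we look at small primes, and see that a root of $b_{\fa_\C}(s)$ lying in $\Z_{(p)}$ need not be a Bernstein-Sato root of $\fa_p$.

As for notation, $\fa_\C$ and $\fa_p$ are the ideals generated by $\fa$ in $\C[x_1, \dots, x_n]$ and in $\F_p[x_1, \dots, x_n]$. We write $\N = \{0, 1, 2, \dots\}$, and $\Z_p$ for the $p$-adic integers. For a tuple $w = (w_1, \dots, w_r)$ with entries in any ring we set $|w| := w_1 + \cdots + w_r$.

\section{Background} \label{scn-background}

\subsection{The Bernstein-Sato polynomial of an ideal}

We use the falling factorial $[y]_m := y(y-1) \cdots (y-m+1)$ for $m > 0$, and put $[y]_m := 1$ for $m \leq 0$.

Let $f_1, \dots, f_r$ be nonzero elements of $R = \C[x_1, \dots, x_n]$, let $D_R$ be the Weyl algebra, and let $\bs = (s_1, \dots, s_r)$ be variables. The ring $D_R[\bs]$ acts by formal differentiation on $R[(f_1 \cdots f_r)^{-1}, \bs] f^\bs$, where $f^\bs$ stands for $f_1^{s_1} \cdots f_r^{s_r}$. Consider the submodule
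$$M := \sum_{c \in \Z^r, \ |c| = 1} D_R[\bs] \cdot \Big( \prod_{j=1}^r [s_j]_{-c_j} \Big) f^{\bs + c}.$$

\begin{definition}[{\cite[\S2.10]{BMSa}}]
The Bernstein-Sato polynomial of $(f_1, \dots, f_r)$ is the monic generator of the ideal $\{h \in \C[s] : h(|\bs|) f^\bs \in M\}$.
\end{definition}

This is well defined: by \cite[\S2]{BMSa}, that ideal of $\C[s]$ is nonzero and does not depend on the chosen generators $f_1, \dots, f_r$.

\subsection{The $\nu$-invariants and Bernstein-Sato roots}

Let $S = \F_p[x_1, \dots, x_n]$ and $q = p^e$. For an ideal $J \sq S$, the $q$-th powers of its elements generate an ideal $J^{[q]}$. If $J$ is proper and $\fb$ is an ideal contained in $\sqrt{J}$, then following \cite{MTW} we put
$$\nu^J_\fb(q) := \max \{ m \in \N : \fb^m \not\sq J^{[q]} \}.$$
The integers obtained as $J$ varies are the $\nu$-invariants of $\fb$ of level $e$.

The set $\BS(\fb) \sq \Z_p$ of Bernstein-Sato roots was first defined through the eigenspaces of a module. We work with its standard equivalent description, which holds for all ideals and which is adopted as the definition, in the language of differential jumps, in \cite{JNQ}.

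\begin{proposition}[{\cite[Prop.~6.13]{QGa}}] \label{prop-def}
A $p$-adic integer belongs to $\BS(\fb)$ if and only if it is the $p$-adic limit of a sequence $(\nu_e)_{e > 0}$ in which $\nu_e$ is a $\nu$-invariant of $\fb$ of level $e$.
\end{proposition}

We also record an elementary property of an arbitrary ideal $J \sq S$. For $d \in \N^n$ and $\gamma \in \{0, \dots, q-1\}^n$,
\begin{equation} \label{eq-round}
x^{qd + \gamma} \in J^{[q]} \quad \Longrightarrow \quad x^{qd} \in J^{[q]}.
\end{equation}
Indeed, these monomials $x^\gamma$ form a basis of $S$ over $S^q = \F_p[x_1^q, \dots, x_n^q]$. Taking the coefficient of $x^\gamma$ is an $S^q$-linear map $S \to S^q \sq S$, and it preserves $J^{[q]}$ because this ideal is generated by elements of $S^q$.

\section{Main result} \label{scn-main}

Fix monomials $f_j = \prod_i x_i^{a_{ij}}$ for $j = 1, \dots, r$, and let $\fa = (f_1, \dots, f_r) \sq \Z[x_1, \dots, x_n]$. Let $A = (a_{ij})$ be the matrix of exponents. We count the empty determinant $1$ among its minors.

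\begin{theorem} \label{thm-main}
For every prime $p$, each Bernstein-Sato root of $\fa_p$ is a root of $b_{\fa_\C}(s)$. The converse holds if $p$ divides no nonzero minor of $A$. In particular, the two sets of roots are equal for all large $p$.
\end{theorem}

Put $\ell_i(\bs) := \sum_j a_{ij} s_j$ and $\ell := (\ell_1, \dots, \ell_n)$. Thus $\fa^m$ is generated by the monomials $f^u = x^{\ell(u)}$ with $u \in \N^r$ and $|u| = m$. For each $c \in \Z^r$ with $|c| = 1$ let
$$g_c(\bs) := \prod_{j=1}^r [s_j]_{-c_j} \prod_{i=1}^n [\ell_i(\bs + c)]_{\ell_i(c)} \in \Z[\bs].$$
By the \emph{factors} of $g_c$ we mean the linear polynomials that make up this product, namely
\begin{equation} \label{eq-factors}
s_j - k \quad (0 \leq k < -c_j) \qquad \text{and} \qquad \ell_i(\bs) + k \quad (0 < k \leq \ell_i(c)),
\end{equation}
where $k$ is an integer. For $K = \C$ or $K = \Z_p$, let $V(K) \sq K^r$ be the set of common zeros of all the $g_c$.

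We start with two lemmas in characteristic zero. The first is due to Budur, \Mustata\ and Saito \cite[Prop.~4.2]{BMSa}, \cite[\S3]{BMSb}, and we follow their grading argument.

\begin{lemma} \label{lemma-complex}
The set of roots of $b_{\fa_\C}(s)$ is $\{ |w| : w \in V(\C) \}$.
\end{lemma}

\begin{proof}
The module $M$ is spanned over $\C[\bs]$ by the elements
$$x^\beta \partial^\gamma \cdot \Big( \prod_j [s_j]_{-c_j} \Big) f^{\bs + c} = \Big( \prod_j [s_j]_{-c_j} \prod_i [\ell_i(\bs + c)]_{\gamma_i} \Big) x^{\beta - \gamma + \ell(c)} f^\bs,$$
where $\beta, \gamma \in \N^n$ and $|c| = 1$. Distinct Laurent monomials in $x$ are linearly independent over $\C[\bs]$, so $M \cap \C[\bs] f^\bs$ is spanned by those elements for which $\gamma = \beta + \ell(c)$. For a fixed $c$ the smallest such $\gamma$ has $\gamma_i = \max\{\ell_i(c), 0\}$. It gives $g_c f^\bs$, and the others give multiples of $g_c f^\bs$. Hence a polynomial $h \in \C[s]$ is divisible by $b_{\fa_\C}$ if and only if $h(|\bs|)$ lies in the ideal $I \sq \C[\bs]$ generated by the $g_c$.

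In particular $|w|$ is a root of $b_{\fa_\C}$ for each $w \in V(\C)$. Conversely, let $h$ be a polynomial whose roots are exactly these finitely many numbers $|w|$. By the Nullstellensatz a power of $h(|\bs|)$ lies in $I$, so $b_{\fa_\C}$ divides a power of $h$ and has no other roots.
\end{proof}

The second lemma keeps track of the denominators in \cite[Rmk.~3.5]{BMSb}.

\begin{lemma} \label{lemma-rational}
For every root $\alpha$ of $b_{\fa_\C}(s)$ there are a point $w \in V(\C)$ and a nonzero minor $\Delta$ of $A$ such that $|w| = \alpha$ and $\Delta w \in \Z^r$. In particular, $\alpha$ is rational.
\end{lemma}

\begin{proof}
By Lemma \ref{lemma-complex} we have $\alpha = |z|$ for some $z \in V(\C)$. Among the forms $s_1, \dots, s_r, \ell_1, \dots, \ell_n$ select those that take an integer value at $z$, and let $\Gamma \sq \C^r$ be the affine subspace where the selected forms take the same values as at $z$. A factor \eqref{eq-factors} that vanishes at $z$ vanishes on $\Gamma$, so $\Gamma \sq V(\C)$. By Lemma \ref{lemma-complex} the linear function $|\bs|$ takes finitely many values on $\Gamma$, and is therefore equal to $\alpha$ on all of $\Gamma$.

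The linear system defining $\Gamma$ is consistent and has integer coefficients and constants. Choose a nonsingular square submatrix of maximal size in its coefficient matrix, and set the remaining variables to zero. Cramer's rule gives $w \in \Gamma$ with $\Delta w \in \Z^r$, where $\Delta$ is the determinant of the submatrix. Expanding along the rows that come from the forms $s_j$ shows that $\Delta$ is, up to sign, a minor of $A$.
\end{proof}

The main step is to show that Lemma \ref{lemma-complex} remains true in characteristic $p$, with $\Z_p$ in place of $\C$.

\begin{proposition} \label{prop-key}
For every prime $p$ we have $\BS(\fa_p) = \{ |w| : w \in V(\Z_p) \}$.
\end{proposition}

\begin{proof}
$(\supseteq)$ Let $w \in V(\Z_p)$ and $q = p^e$, and let $u \in \{0, \dots, q-1\}^r$ be congruent to $w$ modulo $q$. Let $m_i q$ be the least multiple of $q$ strictly greater than $\ell_i(u)$, and put $J := (x_1^{m_1}, \dots, x_n^{m_n})$. Then $f^u \notin J^{[q]}$.

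Take any $v \in \N^r$ with $|v| = |u| + 1$, and set $c := v - u$. Some factor of $g_c$ vanishes at $w$, so its value at $u$ is divisible by $q$. It is not one of the factors $s_j - k$, because $0 \leq k < -c_j \leq u_j < q$ gives $0 < u_j - k < q$. So $q$ divides $\ell_i(u) + k$ for some $i$ and some $k$ with $0 < k \leq \ell_i(c)$. It follows that $\ell_i(v) \geq \ell_i(u) + k \geq m_i q$, and so $f^v \in J^{[q]}$.

We have shown that $J^{[q]}$ contains $\fa_p^{|u|+1}$ but not $\fa_p^{|u|}$. Thus $\fa_p \sq \sqrt{J}$ and
$$\nu^J_{\fa_p}(p^e) = |u| \equiv |w| \pmod{p^e}.$$
Since $e$ was arbitrary, $|w| \in \BS(\fa_p)$ by Proposition \ref{prop-def}.

$(\sq)$ Let $\alpha \in \BS(\fa_p)$. By Proposition \ref{prop-def} we can write $\alpha = \lim \nu_e$, where $\nu_e = \nu^{J_e}_{\fa_p}(p^e)$ for some ideals $J_e$. Choose $u^{(e)} \in \N^r$ with $|u^{(e)}| = \nu_e$ and $f^{u^{(e)}} \notin J_e^{[p^e]}$. We claim that
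\begin{equation} \label{eq-congruence}
g_c(u^{(e)}) \equiv 0 \pmod{p^e} \qquad \text{for all } c \in \Z^r \text{ with } |c| = 1.
\end{equation}
Write $u$, $J$, $q$ for $u^{(e)}$, $J_e$, $p^e$, and suppose that $q$ does not divide $g_c(u)$. Then $v := u + c$ lies in $\N^r$, for if $u_j < -c_j$ then $s_j - u_j$ would be a factor of $g_c$. As $|v| = \nu_e + 1$, we have $x^{\ell(v)} = f^v \in J^{[q]}$. Hence $x^{qd} \in J^{[q]}$ by \eqref{eq-round}, where $d_i := \lfloor \ell_i(v)/q \rfloor$. Every integer $t$ with $\ell_i(u) < t \leq \ell_i(v)$ is the value at $u$ of a factor of $g_c$, and so is not a multiple of $q$. Therefore $q d_i \leq \ell_i(u)$ for all $i$. This says that $x^{qd}$ divides $f^u$, contradicting $f^u \notin J^{[q]}$. The claim follows.

Since $\Z_p^r$ is compact, a subsequence of $(u^{(e)})$ converges to some $w \in \Z_p^r$. Then $|w| = \alpha$, and passing to the limit in \eqref{eq-congruence} for each fixed $c$ gives $w \in V(\Z_p)$.
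\end{proof}

Let us see what the first half of this proof does for the ideal considered in \cite[Ex.~3.5]{QGb}.

\begin{example}
For $\fa = (x_1^2 x_2 x_3, \, x_1 x_2^2 x_3, \, x_1 x_2 x_3^2)$ we have $\ell_i(\bs) = s_i + |\bs|$. The point $w = (-3/4, -3/4, 1/4)$ has $\ell(w) = (-2, -2, -1)$. If $g_c(w)$ were nonzero we would have $\ell_1(c) \leq 1$, $\ell_2(c) \leq 1$ and $\ell_3(c) \leq 0$, whereas these three numbers add up to $4|c| = 4$. So $|w| = -5/4$ is a root of $b_{\fa_\C}(s)$, and a Bernstein-Sato root of $\fa_p$ for every odd $p$. When $q \equiv 1 \pmod 4$ the truncation of $w$ is $u = \frac14 (3q-3, 3q-3, 3q+1)$, and the proof yields $J = (x_1^3, x_2^3, x_3^3)$ and $\nu^J_{\fa_p}(q) = (9q - 5)/4$.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $\alpha \in \BS(\fa_p)$. By Proposition \ref{prop-key}, $\alpha = |w|$ for some $w \in V(\Z_p)$. The finitely generated field $\Q(w_1, \dots, w_r)$ admits an embedding $\sigma$ into $\C$, and $\sigma(w) \in V(\C)$ because the $g_c$ have integer coefficients. So $\sigma(\alpha)$ is a root of $b_{\fa_\C}(s)$ by Lemma \ref{lemma-complex}, and is rational by Lemma \ref{lemma-rational}. As $\sigma$ is injective and fixes $\Q$, this root is $\alpha$ itself.

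Conversely, suppose that $p$ divides no nonzero minor of $A$, and let $\alpha$ be a root of $b_{\fa_\C}(s)$. The rational point $w$ given by Lemma \ref{lemma-rational} has denominators prime to $p$, so it lies in $V(\Z_p)$. By Proposition \ref{prop-key}, $\alpha = |w| \in \BS(\fa_p)$. Finally, $A$ has finitely many minors, so only finitely many primes are excluded.
\end{proof}

\section{Examples in small characteristics} \label{scn-examples}

In the examples of \cite[\S4]{QGb}, the set $\BS(\fa_p)$ consists of exactly those roots of $b_{\fa_\C}(s)$ that belong to $\Z_{(p)}$, and it is left open there whether this can fail. One containment always holds, by Theorem \ref{thm-main}. Our first example shows that the other fails, for a suitable ideal, in every characteristic.

\paragraph{Example 1:} Let $\fa = (x_1^{d_1}, \dots, x_n^{d_n})$ with all $d_i > 0$. If $c$ is the $i$-th unit vector then $g_c = (d_i s_i + 1) \cdots (d_i s_i + d_i)$. Every $c$ with $|c| = 1$ has a positive entry, so every $g_c$ is a multiple of one of these $n$ polynomials. The common zeros are therefore the points $(-k_1/d_1, \dots, -k_n/d_n)$ with $1 \leq k_i \leq d_i$. If $d_i'$ is the largest divisor of $d_i$ prime to $p$, then Proposition \ref{prop-key} gives
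$$\BS(\fa_p) = \Big\{ -\frac{k_1}{d_1'} - \cdots - \frac{k_n}{d_n'} \ : \ 1 \leq k_i \leq d_i' \Big\}.$$
This is also an instance of the Thom-Sebastiani property studied in \cite{TXZ}. For $(x_1^2, x_2^3)$ we get $\{-4/3, -5/3, -2\}$ when $p = 2$ and $\{-3/2, -2\}$ when $p = 3$, as in \cite[\S4]{QGb}.

For $\fa = (x_1^p, x_2^p)$ we get $\BS(\fa_p) = \{-2\}$. On the other hand, by Lemma \ref{lemma-complex} the roots of $b_{\fa_\C}(s)$ are the numbers $-k/p$ with $2 \leq k \leq 2p$. Thus $-1$ is a root that lies in $\Z_{(p)}$ and is not a Bernstein-Sato root of $\fa_p$.

\paragraph{Example 2:} For $\fa = (x_2 x_3, x_1 x_3, x_1 x_2)$ the roots of $b_{\fa_\C}(s)$ are $-3/2$ and $-2$ \cite[\S4]{QGb}. The nonzero minors of $A$ are $\pm 1$ and $2$, so Theorem \ref{thm-main} gives $\BS(\fa_p) = \{-3/2, -2\}$ for all odd $p$.

For $p = 2$ the theorem gives $\BS(\fa_2) \sq \{-2\}$, since $-3/2 \notin \Z_2$. To see that equality holds, take $w = (-1, -1, 0)$, so that $\ell_1(w) = \ell_2(w) = -1$ and $w_3 = 0$. If $g_c(w)$ were nonzero we would have $\ell_1(c) \leq 0$, $\ell_2(c) \leq 0$ and $c_3 \geq 0$. This is impossible because $\ell_1(c) + \ell_2(c) - c_3 = |c| = 1$. Hence $w \in V(\Z_2)$ and $\BS(\fa_2) = \{-2\}$.

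\begin{thebibliography}{BMS06b}

\bibitem[Ber72]{Ber} I.~N. Bernstein, \emph{The analytic continuation of generalized functions with respect to a parameter}, Funct. Anal. Appl. \textbf{6} (1972), 273--285.

\bibitem[Bit18]{Bit} T. Bitoun, \emph{On a theory of the $b$-function in positive characteristic}, Selecta Math. \textbf{24} (2018). arXiv:1501.00185.

\bibitem[BQ25]{BQ} T. Bitoun and E. Quinlan-Gallego, \emph{Bernstein-Sato theory modulo $p^m$}, \'Epijournal G\'eom. Alg\'ebrique \textbf{9} (2025), Article No.~18.

\bibitem[BMS06a]{BMSa} N. Budur, M. \Mustata\ and M. Saito, \emph{Bernstein-Sato polynomials of arbitrary varieties}, Compos. Math. \textbf{142} (2006). arXiv:math/0408408.

\bibitem[BMS06b]{BMSb} N. Budur, M. \Mustata\ and M. Saito, \emph{Roots of Bernstein-Sato polynomials for monomial ideals: a positive characteristic approach}, Math. Res. Lett. \textbf{13} (2006). arXiv:math/0505472.

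\bibitem[JNQ23]{JNQ} J. Jeffries, L. N\'u\~nez-Betancourt and E. Quinlan-Gallego, \emph{Bernstein-Sato theory for singular rings in positive characteristic}, Trans. Amer. Math. Soc. \textbf{376} (2023). arXiv:2110.00129.

\bibitem[Mus09]{Mus} M. \Mustata, \emph{Bernstein-Sato polynomials in positive characteristic}, J. Algebra \textbf{321} (2009). arXiv:0711.3794.

\bibitem[MTW05]{MTW} M. \Mustata, S. Takagi and K.-i. Watanabe, \emph{F-thresholds and Bernstein-Sato polynomials}, in: European Congress of Mathematics, Eur. Math. Soc., Z\"urich, 2005. arXiv:math/0411170.

\bibitem[QG21a]{QGa} E. Quinlan-Gallego, \emph{Bernstein-Sato theory for arbitrary ideals in positive characteristic}, Trans. Amer. Math. Soc. \textbf{374} (2021). arXiv:1907.07297. Numbering as cited in \cite{QGb}.

\bibitem[QG21b]{QGb} E. Quinlan-Gallego, \emph{Bernstein-Sato roots for monomial ideals in positive characteristic}, Nagoya Math. J. \textbf{244} (2021). arXiv:1907.11709.

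\bibitem[SS74]{SS} M. Sato and T. Shintani, \emph{On zeta functions associated with prehomogeneous vector spaces}, Ann. of Math. \textbf{100} (1974), 131--170.

\bibitem[TXZ24]{TXZ} S. Tao, Z. Xiao and H. Zuo, \emph{Bernstein-Sato functional equations for ideals in positive characteristic}, arXiv:2410.20188.

\end{thebibliography}

\end{document}
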